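\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ai}{\operatorname{Ai}}
\newcommand{\ol}{\overline}
\newcommand{\mb}{\mathbb}
\newcommand{\ve}{\varepsilon}
\newcommand{\vect}[2]{\begin{pmatrix}#1\\ #2\end{pmatrix}}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum walks on the line]
{A short proof of the asymptotic formulae for quantum walks on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sunada and Tate obtained asymptotic formulae for the transition probability of a
one-dimensional quantum walk inside the support of the weak-limit distribution,
around its boundary, and outside it. This paper gives a short proof of all three,
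with the same error terms, for every coin with non-zero entries and every initial
state. The amplitude is the mean of an explicit Laurent polynomial over a circle
of arbitrary radius. One inequality, the concavity of the logarithm, localizes this
integral in all three regions. The only other tools are Cauchy's theorem and
Taylor's formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

Quantum walks, which go back to Aharonov--Davidovich--Zagury \cite{ADZ} and, in
another form, to Feynman's checkerboard (see \cite{SU}), are unitary analogues of
random walks. On the line they spread linearly in time, and Konno \cite{Ko} found
the weak limit of the normalized position. Sunada and Tate \cite{ST} then
determined the pointwise behavior of the transition probability, with error
estimates. The purpose of this paper is to prove their theorems by a short
and self-contained argument.

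We use the notation of \cite{ST}. Let $a,b\in\mb{C}$ satisfy $|a|^{2}+|b|^{2}=1$
and $ab\neq0$, and split the coin $A\in SU(2)$ into its columns:
\[
A=P+Q,\qquad
P=\begin{pmatrix} a&0\\ -\ol{b}&0\end{pmatrix},\quad
Q=\begin{pmatrix} 0&b\\ 0&\ol{a}\end{pmatrix}.
\]
The walk is the unitary operator $(U\psi)(x)=P\psi(x+1)+Q\psi(x-1)$ on
$\ell^{2}(\mb{Z},\mb{C}^{2})$. Given a unit vector
$\varphi={}^{t}(\varphi_{1},\varphi_{2})\in\mb{C}^{2}$, let $\delta_{0}\otimes\varphi$
be the function equal to $\varphi$ at the origin and to $0$ elsewhere. The
transition probability
\[
p_{n}(\varphi;y)=\|U^{n}(\delta_{0}\otimes\varphi)(y)\|^{2}
\]
vanishes unless $n+y$ is even and $|y|\le n$. Put
\[
\lambda_{A}(\varphi)=|\varphi_{2}|^{2}-|\varphi_{1}|^{2}
+\frac{2\re(ab\,\ol{\varphi}_{1}\varphi_{2})}{|a|^{2}},\qquad
R(\xi)=\frac{|b|}{\pi(1-\xi^{2})\sqrt{\bigl||a|^{2}-\xi^{2}\bigr|}}.
\]
The three theorems below are Theorems 1.1, 1.3 and 1.4 of \cite{ST}. The first
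concerns the `allowed' region $|y/n|<|a|$.

\begin{thm}\label{inner}
Let $0<\beta<|a|$. Uniformly in the integers $y$ for which $\xi_{n}=y/n$ lies in
$[-\beta,\beta]$,
\[
p_{n}(\varphi;y)=\frac{1+(-1)^{n+y}}{n}\,R(\xi_{n})
\bigl[1+\lambda_{A}(\varphi)\xi_{n}+{\rm OSC}_{n}(\xi_{n})+O(1/n)\bigr].
\]
Here ${\rm OSC}_{n}(\xi)=\re K(\xi)\cos(n\theta(\xi))-\im K(\xi)\sin(n\theta(\xi))$,
and $\theta$, $K$ are the smooth functions on $(-|a|,|a|)$ given in \eqref{thetaK}.
\end{thm}

Summing over $y$ recovers Konno's distribution. In \cite{ST} the following is
stated as a limit.

\begin{cor}\label{KonnoT}
For $-|a|<\beta_{1}<\beta_{2}<|a|$,
\[
\sum_{\beta_{1}\le y/n\le\beta_{2}}p_{n}(\varphi;y)
=\int_{\beta_{1}}^{\beta_{2}}R(\xi)(1+\lambda_{A}(\varphi)\xi)\,d\xi+O(1/n).
\]
\end{cor}

Around the `wall' $y/n=\pm|a|$ the Airy function $\ai$ appears.

\begin{thm}\label{wall}
Let $y_{n}=\pm n|a|+d_{n}$ be integers with $d_{n}=O(n^{1/3})$, and put
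$\alpha=(2/(|a||b|^{2}))^{1/3}$. Then
\[
p_{n}(\varphi;y_{n})=(1+(-1)^{n+y_{n}})\,\alpha^{2}n^{-2/3}
\bigl|\ai(\pm\alpha n^{-1/3}d_{n})\bigr|^{2}(1\pm|a|\lambda_{A}(\varphi))+O(1/n).
\]
\end{thm}

In the `hidden' region $|a|<|y/n|<1$ the decay is exponential.

\begin{thm}\label{hidden}
Let $|a|<|\xi|<1$, let $y_{n}=n\xi+O(1)$ be integers, and put $\xi_{n}=y_{n}/n$. Then
\[
p_{n}(\varphi;y_{n})=\frac{1+(-1)^{n+y_{n}}}{n}\,R(\xi)\,
e^{-nH_{Q}(\xi_{n})}\bigl(G(\xi)+O(1/n)\bigr).
\]
The function $G$, given in \eqref{funcG}, is smooth and non-negative, and
\[
\begin{split}
H_{Q}(\xi)={}&2|\xi|\log\bigl(|b||\xi|+\sqrt{\xi^{2}-|a|^{2}}\bigr)
-2\log\bigl(|b|+\sqrt{\xi^{2}-|a|^{2}}\bigr)\\
&+(1-|\xi|)\log(1-\xi^{2})-2|\xi|\log|a|
\end{split}
\]
is positive and convex on each of the two intervals $|a|<|\xi|<1$.
\end{thm}

\begin{cor}\label{largeD}
In the setting of Theorem \ref{hidden}, $n^{-1}\log p_{n}(\varphi;y_{n})$ tends to
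$-H_{Q}(\xi)$ as $n\to\infty$ with $n+y_{n}$ even.
\end{cor}

This corollary, also stated in \cite{ST}, follows at once from the theorem when
$G(\xi)>0$. For each $\xi$, however, there is an initial state with $G(\xi)=0$,
and we supply the extra argument that it needs.

Let us compare with the earlier proofs. In \cite{ST} the Fourier transform of $U$
is diagonalized. Its eigenvalues have four branch points, which the contour must
avoid, so the hidden region splits into three cases, each with its own estimate.
At the wall a normal form for the phase and the Malgrange preparation theorem are
used. For the Hadamard walk, Ambainis et al.\ \cite{ABNVW} and
Carteret--Ismail--Richmond \cite{CIR} draw on the asymptotics of Jacobi
polynomials with varying parameters, while Carteret--Richmond--Temme \cite{CRT}
follow paths of steepest descent in the Fourier integral. Bressler--Pemantle
\cite{BP} obtain leading terms from the theory of multivariate generating
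functions. Skopenkov--Ustinov \cite{SU} make the error in the allowed region
uniform in the coin. Recently Kuyanov--Drmota--Skopenkov--Ustinov \cite{KDSU}
recovered the asymptotics of \cite{ST} from formulae that are uniform in the whole
space-time plane, proved by global conformal changes of variable. Their results
are stronger than the theorems above, and we do not reprove them.

Our strategy is as follows. After a reduction to $a,b>0$, the amplitude at time
$n=j+k$ and position $y=j-k$, with $j,k\ge1$, is the coefficient of $w^{k}$ in the
polynomial
\begin{equation}\label{poly}
(-1)^{k}\,b\,(\varphi_{1}w+\varphi_{2})\,(a+bw)^{j-1}(b-aw)^{k-1}\vect{b-aw}{a+bw}.
\end{equation}
We may therefore integrate over any circle centered at the origin. On such a circle
$|a+bw|^{2}$ and $|b-aw|^{2}$ are affine functions of $\re w$, so that
$j\log|a+bw|+k\log|b-aw|$ is a \emph{concave} function of $\re w$. For a suitable
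radius this gives a Gaussian bound on the integrand in each of the three regions,
including the wall. It then remains to integrate a Taylor expansion. No
diagonalization, normal form or theorem on oscillatory integrals is needed.

The ingredients have precedents. Formula \eqref{poly} is a generating function for
the well-known binomial sums for the amplitude (\cite{ABNVW}, \cite{Ko}), and it
expresses them as Krawtchouk polynomials. For the Hadamard walk see \cite{SU} and
\cite{Hw}. The Hankel-type integrals used near the light cone in
\cite[Section 2.1]{KDSU} are of the same kind, by the substitution
$e^{\omega}=1+bw/a$. Ismail--Simeonov \cite{IS} applied the saddle point method to
Cauchy's integral for Krawtchouk polynomials, and circles through the saddle
points are familiar contours in that subject; see also \cite{Po}. Related integrals
for powers of a Blaschke factor are analyzed in \cite{BFZ}. The contribution of
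this paper is to show that \eqref{poly} and one concavity estimate suffice for all
the statements above.

Section \ref{allowedRG} begins with three lemmas used throughout, and then treats
the allowed region. Sections \ref{aroundW} and \ref{hiddenRG} treat the wall and
the hidden region.

\section{Asymptotics in the allowed region}
\label{allowedRG}

\subsection{Some lemmas}
We may assume that $n+y$ is even and $|y|<n$. Write
\[
\eta=\frac{y}{n},\qquad \sigma=\frac{1+\eta}{2},\qquad \tau=\frac{1-\eta}{2},
\qquad j=n\sigma,\qquad k=n\tau .
\]
The amplitude $\psi_{j,k}=U^{j+k}(\delta_{0}\otimes\varphi)(j-k)$ is the sum of all
products of $j$ factors $Q$ and $k$ factors $P$, applied to $\varphi$.

Let $T={\rm diag}(1,ab/|ab|)$. The matrices $TPT^{-1}$ and $TQT^{-1}$ are those of
the coin with entries $|a|,|b|$, multiplied by $a/|a|$ and $\ol{a}/|a|$
respectively. Hence replacing $(a,b,\varphi)$ by $(|a|,|b|,T\varphi)$ changes
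neither $p_{n}$ nor $\lambda_{A}$. \emph{From now on we assume $a,b>0$.} The map
$J\varphi={}^{t}(-\varphi_{2},\varphi_{1})$ then satisfies $PJ=JQ$ and $QJ=JP$, so
\begin{equation}\label{reflect}
p_{n}(\varphi;-y)=p_{n}(J\varphi;y),\qquad \lambda_{A}(J\varphi)=-\lambda_{A}(\varphi).
\end{equation}

Set $X=X(w)=a+bw$ and $Y=Y(w)=b-aw$, and define
\[
f(w)=f_{\eta}(w)=\sigma\log X+\tau\log\frac{Y}{w},\qquad
F(w)=b(\varphi_{1}w+\varphi_{2})\vect{1/X}{1/Y},
\]
with principal logarithms. Both functions are holomorphic on
$\Omega=\mb{C}\setminus\bigl((-\infty,0]\cup[b/a,\infty)\bigr)$. A circle centered
at the origin has at most two points outside $\Omega$, which we ignore when
integrating. The first lemma restates \eqref{poly}.

\begin{lem}\label{formula}
For $j,k\ge1$ and every $r>0$,
\begin{equation}\label{int00}
(-1)^{k}\psi_{j,k}=\frac{1}{2\pi}\int_{-\pi}^{\pi}e^{nf(re^{it})}F(re^{it})\,dt.
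\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma$ be a positively oriented circle with $0$ and $-a/b$ inside and $b/a$
outside. For $j,k\ge0$ put
\[
I_{j,k}=\frac{1}{2\pi i}\int_{\Gamma}X^{j}\Bigl(-\frac{Y}{w}\Bigr)^{k}F(w)\,\frac{dw}{w}.
\]
The identity
\[
-\frac{w}{Y}PF+\frac{1}{X}QF
=\frac{b(\varphi_{1}w+\varphi_{2})}{XY}\left[-w\vect{a}{-b}+\vect{b}{a}\right]=F
\]
gives $I_{j,k}=PI_{j,k-1}+QI_{j-1,k}$ for $j,k\ge1$, which is the recurrence
satisfied by $\psi_{j,k}$. If $j\ge1$ and $k=0$, the integrand has no pole inside
$\Gamma$ other than $0$. If $j=0$ and $k\ge1$, it has no finite pole outside
$\Gamma$. Thus
\begin{align*}
I_{j,0}&=a^{j}F(0)=a^{j-1}\varphi_{2}\,{}^{t}(b,a)=Q^{j}\varphi,\\
I_{0,k}&=a^{k}F(\infty)=a^{k-1}\varphi_{1}\,{}^{t}(a,-b)=P^{k}\varphi,
\end{align*}
and $I_{j,k}=\psi_{j,k}$ for $j+k\ge1$ by induction. For $j,k\ge1$ the integrand
is a Laurent polynomial, so $\Gamma$ may be replaced by the circle $|w|=r$.
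\end{proof}

For $w_{0}\in\Omega$ we write
\[
\Phi(t)=f(w_{0}e^{it})-f(w_{0}),\qquad
\gamma(w_{0})=ab\Bigl(\frac{\sigma}{|X(w_{0})|^{2}}-\frac{\tau}{|Y(w_{0})|^{2}}\Bigr).
\]
The pair $(\eta,w_{0})$ will always range over a compact subset of
$(-1,1)\times\Omega$, and all estimates are uniform on this set. The letters
$c,C,\ve$ denote positive constants, which may change from line to line.
The next lemma is our only global estimate of the phase.

\begin{lem}\label{concave}
With $\delta=\re(w_{0}e^{it}-w_{0})$, we have
$\re\Phi(t)\le\gamma(w_{0})\delta-c\delta^{2}$.
\end{lem}

\begin{proof}
As $w$ moves from $w_{0}$ to $w_{0}e^{it}$, $|X|^{2}$ increases by $2ab\delta$ and
$|Y|^{2}$ decreases by the same amount. Hence
\[
2\re\Phi(t)=\sigma\log\Bigl(1+\frac{2ab\delta}{|X(w_{0})|^{2}}\Bigr)
+\tau\log\Bigl(1-\frac{2ab\delta}{|Y(w_{0})|^{2}}\Bigr).
\]
Now use $\log(1+x)\le x-cx^{2}$ for $-1<x\le C$.
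\end{proof}

The poles of $F$ do no harm. If a constant $m$ satisfies $m\sigma,m\tau\ge1$, then
$|X|^{m\sigma}|Y|^{m\tau}\|F\|$ is bounded on the circle, and so
\begin{equation}\label{poles}
\|e^{n\Phi(t)}F(w_{0}e^{it})\|\le Ce^{(n-m)\re\Phi(t)}.
\end{equation}
We also need two consequences of Taylor's formula on the segment joining
$z,z'\in\mb{C}$. With $M=\max(|e^{z}|,|e^{z'}|)$,
\begin{equation}\label{exp}
|e^{z}-e^{z'}|\le M|z-z'|,\qquad |e^{z}-e^{z'}(1+z-z')|\le M|z-z'|^{2}.
\end{equation}
The third lemma is the classical method of Laplace.

\begin{lem}\label{laplace}
Suppose that $f'(w_{0})=0$ and that $\re\Phi(t)\le-ct^{2}$ on an interval $I$ with
$[-\ve,\ve]\subset I\subset[-\pi,\pi]$. Then $\kappa=w_{0}^{2}f''(w_{0})$ satisfies
$\re\kappa\ge2c$ and, with the principal square root,
\[
\frac{1}{2\pi}\int_{I}e^{n\Phi(t)}F(w_{0}e^{it})\,dt
=\frac{F(w_{0})}{\sqrt{2\pi n\kappa}}+O(n^{-3/2}).
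\]
\end{lem}

\begin{proof}
Shrinking $\ve$, we have $\Phi(t)=-\kappa t^{2}/2+\kappa_{3}t^{3}+O(t^{4})$ and
$F(w_{0}e^{it})=F(w_{0})+F_{1}t+O(t^{2})$ for $|t|\le\ve$. The first expansion shows
that $\re\kappa\ge2c$. By \eqref{exp}, the integrand on $[-\ve,\ve]$ equals
\[
e^{-n\kappa t^{2}/2}\bigl[F(w_{0})+F_{1}t+n\kappa_{3}t^{3}F(w_{0})\bigr]
+O\bigl((t^{2}+nt^{4}+n^{2}t^{6})e^{-cnt^{2}}\bigr).
\]
The odd terms integrate to zero and the remainder to $O(n^{-3/2})$. The range
$|t|>\ve$ makes an exponentially small contribution to the Gaussian integral and,
by \eqref{poles}, to the given one.
\end{proof}

\subsection{The critical points}
Differentiation gives
\begin{equation}\label{deriv}
wf'(w)=\frac{b(\sigma wY-\tau X)}{XY}
=-\frac{b(a\sigma w^{2}-b\eta w+a\tau)}{XY}.
\end{equation}
The roots of the numerator are
\[
w_{\pm}=\frac{b\eta\pm\Delta}{2a\sigma},\qquad \Delta=\sqrt{\eta^{2}-a^{2}},
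\]
where $\Delta=i\sqrt{a^{2}-\eta^{2}}$ if $|\eta|<a$. Since $\sigma wY=\tau X$ at
either root, we have
\begin{equation}\label{vieta}
w_{+}+w_{-}=\frac{b\eta}{a\sigma},\qquad w_{+}w_{-}=\frac{\tau}{\sigma},\qquad
\frac{Y(w_{\pm})}{X(w_{\pm})}=w_{\mp}.
\end{equation}
Put $v_{\pm}=\sigma(\varphi_{1}w_{\pm}+\varphi_{2})\,{}^{t}(w_{\mp},1)$ and
$\kappa_{\pm}=w_{\pm}^{2}f''(w_{\pm})$. By \eqref{deriv} and \eqref{vieta},
\begin{equation}\label{values}
F(w_{\pm})=\frac{b\,v_{\pm}}{\sigma Y(w_{\pm})},\qquad
\kappa_{\pm}=\mp\frac{b\Delta\,w_{\pm}}{X(w_{\pm})Y(w_{\pm})}
=\mp\frac{b\Delta\tau}{\sigma Y(w_{\pm})^{2}}.
\end{equation}
For $w_{0}=w_{\pm}$, the leading term in Lemma \ref{laplace} is therefore
$n^{-1/2}\nu_{\pm}v_{\pm}$, where
\begin{equation}\label{nu}
\nu_{\pm}=\frac{b}{\sigma Y(w_{\pm})\sqrt{2\pi\kappa_{\pm}}},\qquad
\nu_{\pm}^{2}=\mp\frac{b}{2\pi\sigma\tau\Delta}=\mp2R(\eta)\frac{|\Delta|}{\Delta}.
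\end{equation}
If $|\eta|\le a$, then $w_{-}=\ol{w_{+}}$, so $|w_{\pm}|^{2}=\tau/\sigma$ and
$\|v_{\pm}\|^{2}=\sigma|\varphi_{1}w_{\pm}+\varphi_{2}|^{2}$. Hence
\begin{equation}\label{density}
\|v_{+}\|^{2}+\|v_{-}\|^{2}
=2\tau|\varphi_{1}|^{2}+2\sigma|\varphi_{2}|^{2}
+\frac{2b\eta}{a}\re(\ol{\varphi}_{1}\varphi_{2})
=1+\lambda_{A}(\varphi)\eta.
\end{equation}

\subsection{Proof of Theorem \ref{inner}}
On $|\eta|<a$ define the smooth functions
\begin{equation}\label{thetaK}
\theta(\eta)=2\im f_{\eta}(w_{+}),\qquad K(\eta)=2i\langle v_{+},v_{-}\rangle,
\end{equation}
the inner product being linear in the first variable.

\begin{prop}\label{amp1}
Let $0<\beta<a$. For $|\eta|\le\beta$ we have $\nu_{+}^{2}=2iR(\eta)$ and, uniformly,
\[
(-1)^{k}\psi_{j,k}=n^{-1/2}\bigl(\nu_{+}e^{in\theta(\eta)/2}v_{+}
+\ol{\nu_{+}}\,e^{-in\theta(\eta)/2}v_{-}+O(1/n)\bigr).
\]
\end{prop}

\begin{proof}
Take $r=|w_{\pm}|=\sqrt{\tau/\sigma}$ in \eqref{int00}. At $w_{\pm}$ we have
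$|X|^{2}+|Y|^{2}=1+r^{2}$ and, by \eqref{vieta}, $|Y|=r|X|$. So $|X|=1$ and $|Y|=r$
there, which gives $\re f(w_{\pm})=0$ and $\gamma(w_{\pm})=0$.

Write $w_{\pm}=re^{\pm is_{0}}$, where $s_{0}$ stays in a compact subset of
$(0,\pi)$. Then $|\cos s-\cos s_{0}|\ge c|s-s_{0}|$ for $0\le s\le\pi$. By Lemma
\ref{concave}, the hypothesis of Lemma \ref{laplace} holds on the upper half circle
with $w_{0}=w_{+}$, and on the lower one with $w_{0}=w_{-}$. The two halves thus
contribute $n^{-1/2}e^{nf(w_{\pm})}(\nu_{\pm}v_{\pm}+O(1/n))$. Since
$f(\ol{w})=\ol{f(w)}$, we have $f(w_{\pm})=\pm i\theta(\eta)/2$ and
$\nu_{-}=\ol{\nu_{+}}$. The value of $\nu_{+}^{2}$ comes from \eqref{nu}.
\end{proof}

Taking the squared norm, we obtain
\[
p_{n}(\varphi;y)=\frac{2R(\eta)}{n}\Bigl[\|v_{+}\|^{2}+\|v_{-}\|^{2}
+\re\bigl(K(\eta)e^{in\theta(\eta)}\bigr)+O(1/n)\Bigr].
\]
By \eqref{density}, this is Theorem \ref{inner}. \hfill$\square$

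\begin{proof}[Proof of Corollary \ref{KonnoT}]
The admissible values of $\eta$ are spaced $2/n$ apart. The non-oscillating terms
of Theorem \ref{inner} form a Riemann sum, which differs from the stated integral
by $O(1/n)$. It remains to show that
$\sum_{\eta}R(\eta)K(\eta)e^{in\theta(\eta)}=O(1)$. The sum can be telescoped, as
is done in \cite{ST} away from $\eta=0$.

Since $w_{+}$ is a critical point, $\theta'=2\im(\partial_{\eta}f)(w_{+})$. Hence
$e^{i\theta'}=w_{+}X(w_{+})/Y(w_{+})=w_{+}/w_{-}$, and
\[
e^{2i\theta'}-1=(w_{+}+w_{-})(w_{+}-w_{-})/w_{-}^{2}
\]
is $\eta$ times a smooth function without zeros. On the other hand, $K$ contains
the factor $1+w_{-}^{2}$, which vanishes at $\eta=0$. So $N=RK/(e^{2i\theta'}-1)$
is smooth on the whole of $(-a,a)$, and Taylor's formula gives
\[
R(\eta)K(\eta)e^{in\theta(\eta)}
=N(\eta+2/n)e^{in\theta(\eta+2/n)}-N(\eta)e^{in\theta(\eta)}+O(1/n).
\]
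Summing over the $O(n)$ values of $\eta$ yields $O(1)$.
\end{proof}

\section{Asymptotics around the wall}
\label{aroundW}

At $\eta=a$ the two critical points merge into $w_{*}=b/(1+a)$, and the vectors
$v_{\pm}$ have a common value $v_{*}$. We integrate over a circle passing just
inside $w_{*}$. This corresponds to the absolutely convergent form of Airy's
integral,
\begin{equation}\label{airy}
\ai(x)=\frac{1}{2\pi}\int_{\im s=1}e^{i(s^{3}/3+xs)}\,ds,
\end{equation}
whose integrand has modulus $e^{1/3-x-u^{2}}$ at $s=u+i$.

\begin{prop}\label{amp2}
If $y=na+d$ with $d=O(n^{1/3})$, then
\[
(-1)^{k}\psi_{j,k}=2\alpha n^{-1/3}\ai(\alpha n^{-1/3}d)\,v_{*}+O(n^{-2/3}).
\]
\end{prop}

\begin{proof}
Put $h=\alpha n^{-1/3}$ and $x=hd$, so that $x=O(1)$ and $\eta=a+O(h^{2})$. In the
variable $\zeta$ defined by $w=w_{*}e^{\zeta}$,
\[
X=1+(1-a)(e^{\zeta}-1),\qquad Y/w=1+(1+a)(e^{-\zeta}-1).
\]
In particular $f_{a}(w_{*})=0$, and $F(w_{*})=2v_{*}$ by \eqref{values}. We have
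$nf_{\eta}=nf_{a}+d\cdot g$, where, for small $\zeta$,
\[
g=\tfrac12\log X-\tfrac12\log(Y/w)=\zeta+O(\zeta^{2}).
\]
By \eqref{deriv},
\[
\frac{\partial f_{a}}{\partial\zeta}=-\frac{ab(1+a)(w-w_{*})^{2}}{2XY}
=-\frac{ab^{2}}{2}\zeta^{2}+O(\zeta^{3}).
\]
Now set $\zeta=ihs$ with $s=u+i$, $u\in\mb{R}$. Since $nh^{3}ab^{2}/2=1$, we get
\begin{equation}\label{cubic}
nf_{\eta}(w)=i(s^{3}/3+xs)+O(h|s|^{4}),\qquad F(w)=2v_{*}+O(h|s|)
\end{equation}
for $|u|\le\ve/h$.

As $u$ runs over $[-\pi/h,\pi/h]$, the point $w=re^{ihu}$ describes the circle of
radius $r=w_{*}e^{-h}$. At $w=r$ we have $Y/X=we^{-2g}=w_{*}(1+h+O(h^{2}))$, whereas
$\tau/\sigma=w_{*}^{2}+O(h^{2})$. Hence, for large $n$,
\[
\gamma(r)=\frac{ab\sigma}{Y(r)^{2}}\Bigl(\frac{Y(r)^{2}}{X(r)^{2}}-\frac{\tau}{\sigma}\Bigr)\ge ch .
\]
Lemma \ref{concave} with $w_{0}=r$ gives $\re\Phi(t)\le-cht^{2}$ for $|t|\le\pi$,
that is, $n\re\Phi(hu)\le-cu^{2}$. Also $nf(r)=O(1)$ by \eqref{cubic}. In view of
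\eqref{poles}, both $e^{nf(w)}$ and $e^{nf(w)}F(w)$ are $O(e^{-cu^{2}})$ on the
whole circle. For $|u|\le\ve/h$, it follows from \eqref{exp} and \eqref{cubic} that
\[
e^{nf(w)}F(w)=2e^{i(s^{3}/3+xs)}v_{*}+O\bigl(h|s|^{4}e^{-cu^{2}}\bigr).
\]
Insert this in \eqref{int00}, where $dt=h\,du$. The range $|u|>\ve/h$ contributes
$O(e^{-c/h^{2}})$ to both \eqref{int00} and \eqref{airy}. The result is
$2h\ai(x)v_{*}+O(h^{2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wall}]
By \eqref{density}, $2\|v_{*}\|^{2}=1+a\lambda_{A}(\varphi)$. Taking the squared
norm in Proposition \ref{amp2} gives the theorem with the upper sign. The lower
sign follows from \eqref{reflect}.
\end{proof}

\section{Asymptotics in the hidden region}
\label{hiddenRG}

For $a<\eta<1$ the critical points are real, with $0<w_{-}<w_{+}$ and $w_{-}<b/a$.
We use the circle through the smaller one.

\begin{prop}\label{amp3}
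Uniformly for $\eta$ in a compact subset of $(a,1)$,
\[
(-1)^{k}\psi_{j,k}=\sqrt{\frac{2R(\eta)}{n}}\;e^{-nH_{Q}(\eta)/2}\bigl(v_{-}+O(1/n)\bigr).
\]
\end{prop}

\begin{proof}
Take $r=w_{0}=w_{-}$. By \eqref{vieta},
$\gamma(w_{-})=ab\sigma w_{+}(w_{+}-w_{-})/Y(w_{-})^{2}>0$. Since
$\delta=r(\cos t-1)$, Lemma \ref{concave} gives $\re\Phi(t)\le-ct^{2}$ on
$[-\pi,\pi]$. Thus Lemma \ref{laplace} applies to the whole integral
\eqref{int00}, and $\nu_{-}=\sqrt{2R(\eta)}$ by \eqref{nu}.

It remains to compute $f(w_{-})$. Put
\[
D=\frac{b+\Delta}{\sqrt{1-\eta^{2}}},\qquad
E=\frac{b\eta+\Delta}{a\sqrt{1-\eta^{2}}},\qquad\text{so that}\quad
E^{-1}=\frac{b\eta-\Delta}{a\sqrt{1-\eta^{2}}}.
\]
Multiplying out, we find
\[
X(w_{-})=\frac{\eta+a^{2}-b\Delta}{a(1+\eta)}=DE^{-1},\qquad
\frac{Y(w_{-})}{w_{-}}=\frac{\eta-a^{2}+b\Delta}{a(1-\eta)}=DE.
\]
Therefore $f(w_{-})=\log D-\eta\log E=-H_{Q}(\eta)/2$.
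\end{proof}

\begin{proof}[Proof of Theorem \ref{hidden}]
By \eqref{reflect} we may assume $\xi>a$. Define
\begin{equation}\label{funcG}
G(\eta)=\|v_{-}\|^{2}=\sigma^{2}(1+w_{+}^{2})\,|\varphi_{1}w_{-}+\varphi_{2}|^{2}
\qquad(a<\eta<1);
\end{equation}
on $(-1,-a)$ one uses the same expression with $-\eta$ and $J\varphi$. Take the
squared norm in Proposition \ref{amp3} with $\eta=\xi_{n}$. The functions $R$ and
$G$ are smooth and $\xi_{n}=\xi+O(1/n)$, so they may be evaluated at $\xi$ within
the stated error.

Since $w_{-}$ is a critical point, $H_{Q}'=-2(\partial_{\eta}f)(w_{-})=2\log E$. The
function $E$ is strictly increasing on $[a,1)$, and $D=E=1$ at $\eta=a$. Hence
$H_{Q}(a)=0$, and $H_{Q}$ is positive and convex on $(a,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{largeD}]
Again let $\xi>a$. Theorem \ref{hidden} gives the upper bound, and also the lower
bound if $G(\xi)>0$. Suppose that $G(\xi)=0$, and take $\eta=\xi_{n}$ and
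$r=w_{0}=w_{-}$. By \eqref{funcG}, $\varphi_{1}\neq0$ and
$\varphi_{1}r+\varphi_{2}=O(1/n)$. The linear form
$L(z_{1},z_{2})=X(r)z_{1}-Y(r)z_{2}$ satisfies
\[
LF(w)=\frac{b(\varphi_{1}w+\varphi_{2})(r-w)}{XY}.
\]
So $LF(re^{it})=Bt^{2}+O(|t|/n+|t|^{3})$ for $|t|\le\ve$, where
$B=b\varphi_{1}r^{2}/(X(r)Y(r))$ is bounded away from zero. By \eqref{exp},
\[
e^{n\Phi(t)}LF(re^{it})=Bt^{2}e^{-n\kappa_{-}t^{2}/2}
+O\bigl((|t|/n+|t|^{3}+n|t|^{5})e^{-cnt^{2}}\bigr)
\]
on this interval, while the range $|t|>\ve$ is exponentially small by
\eqref{poles}. Integrating, we obtain
\[
(-1)^{k}L\psi_{j,k}=e^{-nH_{Q}(\xi_{n})/2}
\Bigl(\frac{B}{\sqrt{2\pi}\,(n\kappa_{-})^{3/2}}+O(n^{-2})\Bigr).
\]
The norm of $L$ is bounded. Hence $p_{n}(\varphi;y_{n})\ge cn^{-3}e^{-nH_{Q}(\xi_{n})}$
for large $n$ with $n+y_{n}$ even, which is the required lower bound.
\end{proof}

\end{document}
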